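\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\bb}{\mathfrak b}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The scale of stability for $N$-particle trajectories with Coulomb and Riesz singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ particles on the three-dimensional torus, with a mean field force singular like $|x|^{-\alpha}$ and initial data at Gibbs equilibrium. Barr\'e, Hauray and Jabin showed for $\alpha<2$ that trajectories are stable, on average and uniformly in $N$, down to distances $N^{-(3-\alpha)/3}$. We prove stability for every $\alpha<3$, at all times and temperatures. For $1<\alpha\le2$ we show that the critical distance is $N^{-(3-\alpha)/\alpha}$: the estimate holds for every smaller exponent and, for the Riesz potential, fails for every larger one. In the Coulomb case the critical distance is therefore $N^{-1/2}$.
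\end{abstract}

\section{Introduction}

Two solutions of $\dot Z=F(Z)$ with $F$ Lipschitz separate at most exponentially, at a rate which does not involve the dimension. We ask what remains of this for the particle system
\begin{equation}\label{sys}
\dot X_i=V_i,\qquad \dot V_i=F_i(Z)=\frac1N\sum_{j\ne i}K(X_i-X_j),\qquad K=-\nabla\phi .
\end{equation}
Here $Z=(Z_1,\dots,Z_N)$, $Z_i=(X_i,V_i)\in\T^3\times\R^3$ and $\T^3=\R^3/\mathbb Z^3$. Distances are measured by
\[
\|Z\|_1=\frac1{2N}\sum_i(|X_i|+|V_i|),
\]
where $|x|$ is the distance to the origin. When $K$ is Lipschitz, Gronwall's lemma gives $\|Z(t)-Z'(t)\|_1\le e^{Ct}\|Z-Z'\|_1$ uniformly in $N$. Estimates of this kind lead to the Vlasov equation \cite{BH,Do}.

We allow $K$ to be singular. Throughout, $\phi\in C^2(\T^3\setminus\{0\})$ is even, has mean zero, and satisfies for some $0<\alpha<3$
\begin{equation}\label{hyp}
\inf\phi>-\infty,\qquad |\nabla\phi(x)|\le \frac{C}{|x|^{\alpha}},\qquad |\nabla^2\phi(x)|\le \frac{C}{|x|^{\alpha+1}} .
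\end{equation}
For $1<\alpha<3$ the model is the periodic Riesz potential, defined by $\hat\phi(k)=c|k|^{\alpha-4}$ for $k\neq0$. With the right $c>0$, it differs from $|x|^{1-\alpha}$ by a smooth function near the origin \cite[Ch.~VII]{SW}. The Coulomb potential corresponds to $\alpha=2$.

Most results on singular forces compare \eqref{sys} with its mean field limit. Hauray and Jabin \cite{HJ} treated $\alpha<1$, and Gra\ss\ \cite{Gr} reached $\alpha\le4/3$. The Coulomb force was handled with a cut-off at distance $N^{-1/3+}$ by Lazarovici and Pickl \cite{LP}, and at $N^{-5/12+}$ by Feistl-Held and Pickl \cite{FP}. Duality methods give convergence of marginals for square integrable forces and slightly beyond \cite{BDJ,DJ2}. Near the Gibbs equilibrium, Duerinckx and Jabin \cite{DJ1} derived the linearized Vlasov equation, including the Coulomb case at high temperature. Recently He and Lin \cite{HL1,HL2} obtained the limit for the exact Coulomb and Newton forces in $\R^3$, for independent data and short times. Their particles stay within $N^{-1/2+}$ of the Vlasov characteristics in quadratic mean, which implies stability above that distance in their setting.

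The direct comparison of two trajectories was taken up by Barr\'e, Hauray and Jabin \cite{BHJ}, using a functional of Crippa and De Lellis \cite{CD}. The initial datum $Z$ is drawn from the Gibbs measure
\[
\mu_N(Z)\,dZ=\frac1{\mathcal B_N}\exp\Big(-\frac\beta2\sum_i|V_i|^2-\frac\beta{2N}\sum_{i\ne j}\phi(X_i-X_j)\Big)dZ .
\]
A second datum $Z'=Z+\delta$ is obtained by a random shift, whose law may depend on $Z$. Given a resolution $\delta_N>0$, one sets
\[
Q(t)=\E\ln\Big(1+\frac{\|Z(t)-Z'(t)\|_1}{\delta_N}\Big).
\]
Let $\tilde\mu_N$ be the law of $Z'$. The theorem of \cite{BHJ} states that $Q(t)\le Q(0)+Ct$ when $\alpha<2$, $\tilde\mu_N\le\kappa\mu_N$ and $\delta_N=N^{-\eps}$ with $\eps\le(3-\alpha)/3$. It leaves out the Coulomb force, and it does not say how small $\delta_N$ can really be.

We use a weaker condition on the shift, and call it \emph{admissible} if
\begin{equation}\label{adm}
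\|d\tilde\mu_N/d\mu_N\|_{L^2(\mu_N)}\le\kappa
\end{equation}
with $\kappa$ independent of $N$. Our main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{hyp} and \eqref{adm}, let $\beta>0$, and set
\[
\eps_*(\alpha)=
\begin{cases}
+\infty,&0<\alpha<1,\\
(3-\alpha)/\alpha,&1\le\alpha\le2,\\
2(3-\alpha)/(\alpha+2),&2\le\alpha<3.
\end{cases}
\]
For every $0<\eps<\eps_*(\alpha)$ there are $C,c>0$, depending only on $\phi,\alpha,\beta,\kappa,\eps$, such that for all $N\ge2$, $\delta_N\ge N^{-\eps}$ and $t\ge0$,
\[
Q(t)\le Q(0)+Ct+CN^{-c}.
\]
\end{theorem}

This covers every $\alpha$ for which $|x|^{-\alpha}$ is locally integrable. There is no condition on the sign of $\hat\phi$ or on the temperature, so phase transitions are allowed. Compared with \cite{BHJ}, the price is a remainder that vanishes as $N\to\infty$. The second result shows that the exponent is optimal for $1<\alpha\le2$.

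\begin{theorem}\label{th2}
Let $\phi$ be the periodic Riesz potential, $1<\alpha<3$, $\beta>0$, and
\[
\eps^\sharp(\alpha)=\frac{3-\alpha}{\alpha}\quad(\alpha\le2),\qquad
\eps^\sharp(\alpha)=\frac{4-\alpha}{\alpha+2}\quad(\alpha\ge2).
\]
Suppose that $\delta_N\le N^{-\eps}$ with $\eps>\eps^\sharp(\alpha)$. Then there are $c>0$, times $t_N\to0$, and shifts of the positions with $\tilde\mu_N\le2\mu_N$, such that for large $N$
\[
Q(t_N)\ge Q(0)+c\ln N .
\]
\end{theorem}

In particular, the Coulomb system is uniformly stable for $\eps<1/2$ and is not for $\eps>1/2$.

The exponent has a simple interpretation. An encounter at distance $b$ and unit speed changes a velocity by $b^{1-\alpha}/N$. It therefore amplifies a displacement if $b<N^{-1/\alpha}$. Such encounters carry an impulse of order $N^{-(3-\alpha)/\alpha}$ per particle and unit time. For gravitation, the role of the impact parameter $N^{-1/2}$ was identified heuristically and numerically by Goodman, Heggie and Hut \cite{GHH}.

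We do not treat the endpoint $\eps=\eps_*$, and we do not claim optimality at $\alpha=1$. For $2<\alpha<3$ a gap remains between $\eps_*$ and $\eps^\sharp$. Treating the encounters as independent suggests the intermediate value $(3-\alpha)/2$, which we have not proved.

The proof of Theorem \ref{th1} does not differentiate $Q$. We remove the amplifying encounters by a cut-off, and show that the truncated flow is Lipschitz on a set of overwhelming Gibbs measure. This step builds on \cite{LP} and on the sorting of encounters by distance and relative speed in \cite{Gr,FP}. By invariance of $\mu_N$, the \emph{true} trajectory stays in that set. We can thus restart the truncated flow from any of its points, a device also used on short intervals in \cite{Gr}. The removed encounters then enter only through an expectation at a single time, and their correlations never have to be estimated.

\medskip
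\noindent{\bf Relation to the mean field limit.} As in \cite{BHJ}, invariance of the measure is essential, and we obtain no derivation of the Vlasov equation out of equilibrium. Theorem \ref{th1} therefore does not contain \cite{HL1}. On the other hand, the theorem of \cite{HL1} does not concern Gibbs data, forces stronger than Coulomb, stability below $N^{-1/2}$, or instability.

\section{Examples of admissible shifts}

\subsection{Shifts of the velocities}
Add to each velocity an independent centered Gaussian vector of covariance $s\beta^{-1}\mathrm{Id}$. The square of the norm in \eqref{adm} is then $(1-s^2)^{-3N/2}$. The shift is thus admissible for $s\le N^{-1/2}$. The Gaussian example of \cite{BHJ} has $s=O(1/N)$.

\subsection{Shifts of the positions}
The Metropolis rule \cite{Me} moves selected particles without changing the measure. Let $1/\xi$ be an even integer and $\mathbf e=(1,0,0)$. Let $S_i$ add $\xi\mathbf e$ to $X_i$ if $\lfloor X_i\cdot\mathbf e/\xi\rfloor$ is even, and subtract $\xi\mathbf e$ otherwise. It is an involution preserving Lebesgue measure.

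Take Borel sets of configurations $A_1,\dots,A_n$, with $n\le N$. Let $U_1,\dots,U_n$ be uniform on $[0,1]$, independent of each other and of $Z^0=Z$. Put $Z^i=S_iZ^{i-1}$ if
\[
Z^{i-1}\in A_i\cup S_iA_i\qquad\text{and}\qquad U_i\le\frac{\mu_N(S_iZ^{i-1})}{\mu_N(Z^{i-1})},
\]
and $Z^i=Z^{i-1}$ otherwise.

\begin{prop}\label{sweep}
Each $Z^i$ has law $\mu_N$, and particle $i$ moves with probability at most $2\mu_N(A_i)$.
\end{prop}

\begin{proof}
If $Z^{i-1}$ has law $\mu_N$, the mass that moves at step $i$ has density $\1_{A_i\cup S_iA_i}\min(\mu_N,\mu_N\circ S_i)$. This function is invariant under $S_i$, and its integral is at most $2\mu_N(A_i)$.
\end{proof}

\section{Bounds for the Gibbs measure}

Constants $C,c>0$ are independent of $N$, which is taken large. An event has \emph{overwhelming probability} if its complement has probability $O(N^{-n})$ for every $n$. We write $U\prec B$ if, for each $\zeta>0$, $U\le N^\zeta B$ with overwhelming probability. These statements will be uniform in the test functions, so that polynomially many can be imposed at once.

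Let $M(v)$ be the Maxwellian at inverse temperature $\beta$. For $f$ on $\T^3\times\R^3$, let $\|f\|_p$ be its norm in $L^p(M\,dx\,dv)$, and let $\langle f\rangle=\frac1N\sum_jf(Z_j)$. For $g$ on $\T^3$, put $\rho_g=e^{-\beta g}/\int e^{-\beta g}$. We write $Z_{ij}=(X_{ij},V_{ij})=Z_i-Z_j$. We fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

The scales of the problem are
\[
b_*=\begin{cases}N^{-1/\alpha},&\alpha\le2,\\ N^{-2/(\alpha+2)},&\alpha\ge2,\end{cases}
\qquad \tau_*=Nb_*^\alpha,\qquad r_*=(N\tau_*)^{-1/2},\qquad \sigma_*=\frac{r_*}{\tau_*^{2}}.
\]
For $\alpha\le2$ one has $\tau_*=1$ and $r_*=\sigma_*=N^{-1/2}$. For $\alpha\ge2$ one has $r_*=b_*$, $\tau_*^2=b_*^{\alpha-2}$ and $\sigma_*=b_*^{3-\alpha}$. For all $\alpha>1$,
\[
b_*^{3-\alpha}=N^{-\eps_*},\qquad \tau_*b_*^{3-\alpha}=N^{-\eps^\sharp}.
\]
Finally $\eta>0$ is small in terms of $\alpha$ and $\eps$, and $\sigma=N^\eta\sigma_*$.

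The first lemma is a conditional version of the bound on marginals in \cite{BHJ}.

\begin{lemma}\label{basic}
\emph{(i)} Conditionally on any set of other particles, $Z_j$ has a density bounded by $CM(v)$.

\emph{(ii)} If $f\ge0$ is bounded and $u>0$, then $\langle f\rangle\le C\|f\|_1+u\|f\|_\infty/N$ with probability at least $1-e^{-u}$.

\emph{(iii)} For almost every datum, the solution of \eqref{sys} is global and has no collision. The flow preserves $\mu_N$.
\end{lemma}

The second lemma attaches a smooth mean field to a typical configuration. At low temperature this field may be random, but it can be chosen in a small deterministic family.

\begin{lemma}\label{mf}
There are a constant $H\ge1$, a family $\mathcal H_N$ of at most $N^C$ functions $h$ satisfying
\begin{equation}\label{selfc}
\|h\|_{C^2}\le H,\qquad \|\nabla h+K*\rho_h\|_\infty\le C\sigma,
\end{equation}
a Borel map $X\mapsto h_X\in\mathcal H_N$, and a set $\Omega_0$ of overwhelming probability, such that
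\begin{equation}\label{hlip}
\|\nabla h_X-\nabla h_{X'}\|_\infty\le C(\sigma+\|Z-Z'\|_1)\qquad\text{for }Z,Z'\in\Omega_0,
\end{equation}
and, for every bounded deterministic $f$,
\begin{equation}\label{conc}
\Big|\langle f\rangle-\int f\rho_{h_X}M\Big|\prec\sigma\|f\|_1+N^{-1/2}\|f\|_2+N^{-1}\|f\|_\infty .
\end{equation}
If $\hat\phi\ge0$, one may take $\mathcal H_N=\{0\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{basic}]
Choose $m$ with $\phi\ge-m$ and $\|\phi\|_1\le m$, and let $\mathcal G=\{g:\ g\ge-m,\ \int g\le m\}$. Jensen's inequality gives $e^{-\beta m}\le\int e^{-\beta g}\le e^{\beta m}$ on $\mathcal G$. Hence, pointwise,
\begin{equation}\label{rho}
\rho_g\le C,\qquad |\rho_g-\rho_{g'}|\le C\big(|g-g'|+\|g-g'\|_1\big),\qquad g,g'\in\mathcal G .
\end{equation}
Given all the other particles, $Z_j$ has density $\rho_{g_j}M$, where $g_j=\frac1N\sum_{k\ne j}\phi(\cdot-X_k)\in\mathcal G$. Averaging gives (i).

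Since $e^s\le1+2s$ on $[0,1]$, successive conditioning yields
\[
\E\exp\big(N\langle f\rangle/\|f\|_\infty\big)\le\exp\big(CN\|f\|_1/\|f\|_\infty\big),
\]
and (ii) follows.

The energy bounds the velocities, so a solution can end at a finite time $T_{\max}$ only if some $\ln|X_{ij}|$ is unbounded. The local flow preserves $\mu_N$. Therefore
\[
\E\int_0^{T\wedge T_{\max}}\frac{|V_{ij}(t)|}{|X_{ij}(t)|}\,dt\le T\,\E\frac{|V_{ij}|}{|X_{ij}|}<\infty ,
\]
which excludes this almost surely. Negative times are identical, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{mf}]
Condition \eqref{hyp} weakens as $\alpha$ increases, and $\sigma_*$ is the same for all $\alpha\le2$. We may thus assume $\alpha\ge2$, and then $|\phi|\le C|x|^{1-\alpha}$. Put $B=N^{-1/2}\|f\|_2+N^{-1}\|f\|_\infty$.

\emph{Step 1: conditional centering.} We follow Chatterjee's approach to mean field equations \cite{Ch}. Let
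\[
f_j=f(Z_j)-\int f\rho_{g_j}M,\qquad S=\frac1N\sum_jf_j .
\]
Define $S^{(k)}$ by deleting the term $j=k$ from $S$, and the term $\phi(\cdot-X_k)/N$ from every other $g_j$. It does not depend on $Z_k$. Set $\bar f=\int|f|M\,dv$ and $G=|f|+\bar f*(1+|\phi|)$. By \eqref{rho} and Young's inequality,
\[
|f_k|\le CG(Z_k),\qquad |S-S^{(k)}|\le CG(Z_k)/N,\qquad \|G\|_p\le C\|f\|_p .
\]
As $f_k$ is centered given the other particles, we have for every integer $n\ge1$
\[
\E S^{2n}=\frac1N\sum_k\E\Big[f_k\big(S^{2n-1}-(S^{(k)})^{2n-1}\big)\Big]
\le C_n\,\E\Big[\frac{\langle G^2\rangle}N(|S|+B)^{2n-2}\Big].
\]
By Lemma \ref{basic}(ii), $\langle G^2\rangle/N$ has norm at most $C_nB^2$ in $L^n(\mu_N)$. H\"older's inequality then gives $\|S\|_{L^{2n}(\mu_N)}\le C_nB$. Thus $|S|\prec B$.

\emph{Step 2: a common density.} Let $\tilde\phi(x)=\phi(x)\chi(N^{1/3}|x|)$ and $g_X=\frac1N\sum_k\tilde\phi(\cdot-X_k)\in\mathcal G$. Since $N^{-1/2}\le\sigma_*$ and $N^{-(4-\alpha)/3}\le\sigma_*$,
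\[
\|\phi-\tilde\phi\|_1+N^{-1}\|\tilde\phi\|_\infty\le C\sigma_*,\qquad N^{-1/2}\|\tilde\phi\|_2\le C\sigma_*\ln N .
\]
By \eqref{rho}, for every $j$,
\[
\Big|\int f(\rho_{g_j}-\rho_{g_X})M\Big|\le C\big\langle\bar f*|\phi-\tilde\phi|\big\rangle+C\sigma_*\|f\|_1 .
\]
We apply Lemma \ref{basic}(ii) to the first term. With Step 1, this gives
\begin{equation}\label{conc0}
\Big|\langle f\rangle-\int f\rho_{g_X}M\Big|\prec\sigma_*\|f\|_1+B .
\end{equation}
Put $Tg=\phi*\rho_g$, which maps $\mathcal G$ into itself. Use \eqref{conc0} with $f=\tilde\phi(x-\cdot)$ and $x$ on a fine polynomial grid. Since $\tilde\phi$ is $N^C$-Lipschitz, we obtain with overwhelming probability
\begin{equation}\label{fix}
\|g_X-Tg_X\|_\infty\le\sigma .
\end{equation}

\emph{Step 3: reduction to finitely many modes.} Since $\phi\in W^{1,1}$, we have on $\mathcal G$
\[
\|Tg\|_{C^1}\le C,\qquad \|T^2g\|_{C^2}\le H,\qquad \|Tg-Tg'\|_{C^1}\le C\|g-g'\|_\infty .
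\]
For the second bound, put one derivative on $\phi$ and one on $\rho_{Tg}$. Under \eqref{fix}, $T^2g_X$ is therefore within $C\sigma$ of $g_X$ in the uniform norm. For a suitable $C_1$ it belongs to
\[
\mathcal E=\{h\in\mathcal G:\ \|h\|_{C^2}\le H,\ \|h-Th\|_{C^1}\le C_1\sigma\}.
\]
Fix a trigonometric polynomial $P$ so close to $\phi$ in $W^{1,1}$ that
\[
\|(\phi-P)*(\rho_h-\rho_{h'})\|_{C^1}\le\tfrac12\|h-h'\|_\infty\qquad\text{on }\mathcal G.
\]
Then
\begin{equation}\label{modes}
\|h-h'\|_{C^1}\le4C_1\sigma+2\|P*(\rho_h-\rho_{h'})\|_{C^1},\qquad h,h'\in\mathcal E .
\end{equation}
The functions $P*\rho_h$ lie in a bounded subset of a fixed finite-dimensional space. So $\mathcal E$ has a $C\sigma$-net $\mathcal H_N\subset\mathcal E$, for the $C^1$ norm, with at most $N^C$ elements. They satisfy \eqref{selfc}.

Let $h_X$ be a point of the net nearest to $T^2g_X$. Under \eqref{fix} we have $\|\rho_{h_X}-\rho_{g_X}\|_\infty\le C\sigma$, so \eqref{conc0} gives \eqref{conc}. Let $\Omega_0$ be the set where \eqref{fix} holds and where the left side of \eqref{conc0} is at most $\sigma$ for each Fourier mode of $P$. On $\Omega_0$, the function $P*\rho_{h_X}$ is within $C\sigma$ of $\frac1N\sum_kP(\cdot-X_k)$ in $C^1$. Hence \eqref{modes} implies \eqref{hlip}.

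Finally, if $\hat\phi\ge0$ and $h\in\mathcal E$, then $\int(\rho_h-1)Th\ge0$. Consequently
\[
c\|\rho_h-1\|_2^2\le\int(\rho_h-1)\ln\rho_h=-\beta\int(\rho_h-1)h\le C\sigma\|\rho_h-1\|_2 .
\]
By \eqref{modes} with $h'=0$, the set $\{0\}$ is then a $C\sigma$-net.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s4}

\subsection{The truncated force}

We need a cut-off $b$, a time step $\tau$ and a small speed $w_0$. They are chosen in one of three ways:
\[
\begin{array}{lllll}
\text{(a)}&\alpha<1:& b=N^{-1-\eta},&\tau=\tau_0,&w_0=N^{5\eta-1/2};\\[2pt]
\text{(b)}&1<\alpha<2:& b=N^{10\eta}b_*,&\tau=\tau_0,&w_0=(b/\tau)^{1/2};\\[2pt]
\text{(c)}&1<\alpha<3:& b=N^{-\eta}b_*,&\tau=N^{-13\eta}\tau_*,&w_0=(b/\tau)^{1/2}.
\end{array}
\]
Choice (c) serves for $\alpha\ge2$ and for Theorem \ref{th2}. The constant $\tau_0\le1/(10H)$ is fixed in Section \ref{s43}, and the constants $C$ up to that point do not depend on it. Set
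\[
r=N^{4\eta}r_*,\qquad \theta=N^{-10\eta}/\tau,\qquad \ell=\int_b^2R^{1-\alpha}\,dR .
\]
In all three cases, for small $\eta$,
\begin{equation}\label{par}
b\le\tau w_0^2,\qquad w_0=o(1),\qquad r=o(\tau w_0),\qquad b^{3-\alpha}\le\sigma_*,\qquad \ell\le CN^\eta\tau_*^{-2}.
\end{equation}
For the third relation in (b) and (c), note that $r_*^2/(b_*\tau_*)$ equals $N^{1/\alpha-1}$ if $\alpha\le2$, and $N^{-(4-\alpha)/(\alpha+2)}$ if $\alpha\ge2$. When $\alpha<2$ we have $\ell\le C$.

For a relative position and velocity $z=(x,w)$, define
\[
\bb(w)=b+\frac b{|w|+w_0},\qquad K_b(z)=K(x)\,\chi\Big(\frac{|x|}{\bb(w)}\Big),
\]
\[
D(z)=|x|+\bb(w),\qquad |z|_\tau=|x|+\tau|w| .
\]
Since $|\nabla\bb|\le\tau$, the function $D$ is $1$-Lipschitz for $|\cdot|_\tau$. Moreover $|K_b|\le CD^{-\alpha}$ and $|\nabla_xK_b|+\tau^{-1}|\nabla_wK_b|\le CD^{-\alpha-1}$. It follows that
\begin{equation}\label{Klip}
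|K_b(z)-K_b(z')|\le C|z-z'|_\tau\big(D(z)^{-\alpha-1}+D(z')^{-\alpha-1}\big).
\end{equation}
Indeed, if $|z-z'|_\tau\le D(z)/2$ we integrate along a segment. Otherwise $D(z),D(z')\le3|z-z'|_\tau$, and the bound on $|K_b|$ suffices. The part removed from the force satisfies, uniformly in $v$,
\begin{equation}\label{removed}
\iint|K(x)-K_b(x,v-v')|M(v')\,dx\,dv'\le C\int\bb(v-v')^{3-\alpha}M(v')\,dv'\le Cb^{3-\alpha}.
\end{equation}

Let $F_i^b(Z)=\frac1N\sum_jK_b(Z_{ij})$. We denote by $\Phi_t$ the flow of the globally Lipschitz system $\dot X_i=V_i$, $\dot V_i=F_i^b(Z)$.

Call $z=(x,w)$ a \emph{pair path with defect $e$} if it is defined on an interval of length at most $\tau$, $\dot x=w$, and
\[
|w(t)-w(s)|\le H\int_s^t|x(s')|\,ds'+e\qquad\text{for }s<t .
\]

\begin{lemma}\label{enc}
Let $z$ be a pair path with defect $e$.

\emph{(i)} If $|x(t_0)|\le R$ and $u=|w(t_0)|\ge4e$, then the total time spent in $\{|x|\le R\}$ is at most $CR(1+1/u)$.

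\emph{(ii)} If $e\le w_0$, then
\[
\frac1N\int D(z)^{-\alpha-1}dt\le C\theta,\qquad \frac1N\int D(z)^{-\alpha}dt\le CN^{2\eta}\frac{r_*}{\tau_*}.
\]
\end{lemma}

\begin{proof}
(i) We may assume $R\le\min(u,1)$, since $\tau\le1$. Let $W=\sup|w-w(t_0)|$. Then $|x|\le2u+W$, so $W\le(2u+W)/10+u/4$, which gives $W\le u/2$. The lift of $x$ to $\R^3$ thus advances in a fixed direction at speed at least $u/2$, and has length at most $2u$. It meets at most $C(1+u)$ of the balls $B(k,R)$, $k\in\mathbb Z^3$, and spends at most $4R/u$ in each.

(ii) If $D(z(t_0))\le R$, then $R\ge b$ and $|w(t_0)|+w_0\ge b/R$. When $b/R\ge8w_0$, part (i) bounds the measure of $\{D\le R\}$ by $CR^2/b$. Otherwise we bound it by $\tau$. In both cases
\[
|\{t:D(z(t))\le R\}|\le\min(1,C\Gamma R^2),\qquad \Gamma=\tau w_0^2/b^2\ge1/b .
\]
Integration over $R\ge b$ bounds $\int D^{-p}dt$ by $C\Gamma^{p/2}$ if $p<2$, by $C\Gamma\ln N$ if $p=2$, and by $C\Gamma b^{2-p}$ if $p>2$.

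In case (a), $\Gamma\le N^{1+12\eta}$ and $\alpha+1<2$, which gives both claims for small $\eta$. In cases (b) and (c), $\Gamma=1/b$. The first quantity is then at most $C/(Nb^\alpha)\le C\theta$. The second is at most $Cb^{-\alpha/2}/N$ if $\alpha<2$, and $Cb^{1-\alpha}\ln N/N$ if $\alpha\ge2$. Both are bounded as claimed.
\end{proof}

\subsection{Bounds along the mean field characteristics}

Let $\varphi^h_t$ be the flow of $\dot x=v$, $\dot v=-\nabla h(x)$. For a configuration $Z$, put $\bar Z_i(t)=\varphi_t^{h_X}(Z_i)$.

\begin{lemma}\label{good}
There is a set $\Omega\subset\Omega_0$ of overwhelming probability on which, for all $i$ and $t\le\tau$, we have $|V_i|\le\ln N$ and
\begin{gather}
\Big|\int_0^t\big(F_i^b(\bar Z)+\nabla h_X(\bar X_i)\big)ds\Big|\le N^{-\eta}r/\tau,\label{G1}\\
\frac1N\sum_j\int_0^tD(\bar Z_{ij})^{-\alpha-1}ds\le Ct\ell+N^\eta\theta,\label{G2}\\
\#\Big\{j:\ \min_{[0,\tau]}|\bar X_{ij}|\le20r\Big\}\le N^{9\eta}.\label{G3}
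\end{gather}
\end{lemma}

\begin{proof}
The bound on the velocities is a Gaussian tail estimate. Fix $h\in\mathcal H_N$, $t\le\tau$, and a point $z_0$ with speed at most $\ln N$. For $z'=(x',v')$, let $z(s)=(x(s),w(s))=\varphi^h_sz_0-\varphi^h_sz'$. This is a pair path with defect $0$. Consider the functions of $z'$
\[
f_1=\int_0^tK_b(z)\,ds,\qquad f_2=\int_0^tD(z)^{-\alpha-1}ds,\qquad f_3=\1\Big\{\min_{[0,\tau]}|x|\le21r,\ |v'|\le\ln N\Big\}.
\]
We estimate their norms using that $\rho_hM$ is invariant under $\varphi^h_s$ and comparable to $M$.

Let $I_R(z')$ be the time spent in $\{|x|\le R\}$ during $[0,\tau]$. Lemma \ref{enc}(i) gives
\[
I_R^2\le CR\int_0^\tau\1_{|x(s)|\le R}\,\big(1+|w(s)|^{-1}\big)\,ds .
\]
Thus $\|I_R\|_1\le C\tau R^3$ and $\|I_R\|_2\le C\sqrt\tau R^2$. Now $|f_1|\le C\sum R^{-\alpha}I_R$, where the sum runs over $R=2^kb\le2$, $k\ge0$. With Lemma \ref{enc}(ii), we get
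\[
\|f_1\|_1\le C\tau,\qquad \|f_1\|_2\le C\ell\sqrt\tau,\qquad \|f_1\|_\infty\le CN^{1+2\eta}r_*/\tau_* .
\]
By \eqref{par}, the right side of \eqref{conc} for $f_1$ is at most $CN^{2\eta}r_*/\tau_*\le CN^{-2\eta}r/\tau$. By invariance, \eqref{removed} and \eqref{selfc},
\[
\int f_1\rho_hM=-\int_0^t\nabla h(\varphi_s^hz_0)\,ds+O(\tau\sigma),
\]
where $\nabla h$ is evaluated at the position component. Here also $\tau\sigma\le N^{-2\eta}r/\tau$.

Next, $\|f_2\|_1\le Ct\ell$ and $\|f_2\|_\infty\le CN\theta$. If $f_3=1$, the relative speed is at most $3\ln N$, so $I_{22r}\ge r/(3\ln N)$. Hence
\begin{equation}\label{f3}
\|f_3\|_1\le C\tau r^2\ln N\le CN^{8\eta-1}\ln N .
\end{equation}

Apply \eqref{conc} to $f_1$, and Lemma \ref{basic}(ii) with $u=\ln^2N$ to $f_2$ and $f_3$. Do so simultaneously for all $h\in\mathcal H_N$ and all $(z_0,t)$ in a fine polynomial grid. The functions $f_1,f_2$ are $N^C$-Lipschitz in $(z_0,t)$, and for $f_3$ there is the margin between $20r$ and $21r$. The bounds therefore extend to all $(z_0,t)$. It remains to choose $h=h_X$ and $z_0=Z_i$.
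\end{proof}

\subsection{Bounds on the truncated flow}\label{s43}

Put $|Y|_\infty=\max_i|Y_i|_\tau$, and let $\Omega^+$ be the open $r$-neighbourhood of $\Omega$ for this distance. Define
\[
\Lambda(t)=t\ell+N^{-\eta}/\tau,\qquad \lambda=\tau\Lambda(\tau).
\]
In case (c), $\lambda\le CN^{-\eta}$. In cases (a) and (b), $\lambda\le C\tau_0^2+N^{-\eta}$. We fix $\tau_0$ so that $C\lambda\le1/2$ for the constants in the next proof.

\begin{prop}\label{trunc}
Let $0\le t\le\tau$.

\emph{(i)} If $Z\in\Omega$ and $|Y-Z|_\infty<r$, then
\[
|\Phi_tY-\bar Z(t)|_\infty\le2|Y-Z|_\infty+C\lambda r\le3r .
\]

\emph{(ii)} Let $Y,Y'\in\Omega^+$, and let $\Delta V_i(s)$ be the difference of the velocities of particle $i$ in $\Phi_sY$ and $\Phi_sY'$. Put $d_i^0=|Y_i-Y_i'|_\tau$ and $u_i=\sup_{s\le t}|\Delta V_i(s)-\Delta V_i(0)|$. Then
\[
\|u\|_{\ell^p}\le C\Lambda(t)\|d^0\|_{\ell^p},\qquad p=1,\infty .
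\]
\end{prop}

\begin{proof}
(i) Write $Y(s)=\Phi_sY$, and suppose that $|Y(s)-\bar Z(s)|_\infty\le4r$ on $[0,t]$. Each $Y_{ij}$ is then a pair path with defect at most $Cr/\tau\le w_0$. For the indices counted in \eqref{G3} we use Lemma \ref{enc}(ii). For the others, $D(Y_{ij})\ge D(\bar Z_{ij})-8r\ge D(\bar Z_{ij})/2$, and we use \eqref{G2}. As $N^{9\eta}\theta=N^{-\eta}/\tau$, this gives
\begin{equation}\label{rows}
\max_i\frac1N\sum_j\int_0^tD(Y_{ij})^{-\alpha-1}ds\le C\Lambda(t).
\end{equation}
The difference of the accelerations of $Y_i$ and $\bar Z_i$ is
\[
\big[F_i^b(Y)-F_i^b(\bar Z)\big]+\big[F_i^b(\bar Z)+\nabla h_X(\bar X_i)\big].
\]
By \eqref{Klip}, \eqref{G1}, \eqref{G2} and \eqref{rows}, its integral over any $[0,s]\subset[0,t]$ is at most $Cr\Lambda(\tau)$. This proves (i) up to time $t$. Since $3r<4r$, continuity extends both (i) and \eqref{rows} to $[0,\tau]$.

(ii) Let $d_i=\sup_{s\le t}|Y_i(s)-Y_i'(s)|_\tau$, so that $d_i\le2d_i^0+2\tau u_i$. By \eqref{Klip},
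\[
u_i\le C\sum_jm_{ij}(d_i+d_j),\qquad m_{ij}=\frac1N\int_0^t\big(D(Y_{ij})^{-\alpha-1}+D(Y'_{ij})^{-\alpha-1}\big)ds .
\]
The matrix $(m_{ij})$ is symmetric, and its row sums are at most $C\Lambda(t)$ by \eqref{rows}. Hence $\|u\|_{\ell^p}\le C\Lambda(t)\|d^0\|_{\ell^p}+C\lambda\|u\|_{\ell^p}$. We absorb the last term.
\end{proof}

\subsection{Bound on the close encounters}

Let $\mathcal R(Z)=\frac1N\sum_i|F_i(Z)-F_i^b(Z)|$. By Lemma \ref{basic} and \eqref{removed}, along the true flow
\begin{equation}\label{ER}
\E\,\mathcal R(Z(t))\le Cb^{3-\alpha}\qquad\text{for every }t .
\end{equation}

\begin{prop}\label{duh}
Outside an event of probability $C/N$, we have $Z(k\tau)\in\Omega$ for all integers $0\le k\le1/\tau$, and
\[
\|Z(t)-\Phi_{t-s}Z(s)\|_1\le C\int_s^t\mathcal R(Z(u))\,du\qquad\text{for }0\le s\le t\le1,\ t-s\le\tau .
\]
\end{prop}

\begin{proof}
Choose $q>1$ with $q\alpha<3$. By invariance, $\E\sum_i\int_0^1|\dot Z_i|^q\,dt\le CN$. Outside an event of probability $C/N$, Markov's and H\"older's inequalities give
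\[
|Z(u)-Z(u')|_\infty\le CN^2|u-u'|^{1-1/q}\qquad\text{on }[0,1].
\]
Again by invariance, with overwhelming probability $Z(u)\in\Omega$ at all points of a given polynomial grid. We take a fine enough grid that contains the times $k\tau$. Then $Z(u)\in\Omega^+$ for \emph{every} $u\in[0,1]$.

The Lipschitz curve $\gamma(u)=\Phi_{t-u}Z(u)$, $s\le u\le t$, joins $\Phi_{t-s}Z(s)$ to $Z(t)$. The points $\gamma(u+e)$ and $\gamma(u)$ are the images under $\Phi_{t-u-e}$ of $Z(u+e)$ and $\Phi_eZ(u)$. As $e\downarrow0$ with $N$ fixed, these two data lie in $\Omega^+$. Their positions differ by $o(e)$, and their velocities by $e(F_i-F_i^b)(Z(u))+o(e)$.

Apply Proposition \ref{trunc}(ii) with $p=1$ and $d_i^0=\tau e|F_i-F_i^b|+o(e)$. Since $\tau\Lambda(\tau)\le1$, we get
\[
\|\gamma(u+e)-\gamma(u)\|_1\le Ce\,\mathcal R(Z(u))+o(e).
\]
Integration in $u$ ends the proof.
\end{proof}

\subsection{Conclusion of the proof}

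We first find $t_0\in(0,1]$, independent of $N$, and a set $G_N$ with $\mu_N(G_N^c)\le CN^{-\eta}$, such that
\begin{equation}\label{path}
\|Z(t)-Z'(t)\|_1\le e^{Ct+CN^{-\eta}}\|Z-Z'\|_1+CN^{-\eps-\eta}
\qquad(Z,Z'\in G_N,\ t\le t_0).
\end{equation}
On $G_N$ we require the conclusions of Proposition \ref{duh} and the bound $\int_0^1\mathcal R(Z(t))\,dt\le N^\eta b^{3-\alpha}$. This is allowed by \eqref{ER}.

\medskip
\noindent{\bf The case $1\le\alpha<2$.} By increasing $\alpha$ slightly we may assume $\alpha>1$. Take choice (b) and $t_0=\tau_0$. Proposition \ref{trunc}(ii) gives
\begin{equation}\label{sub}
\|\Phi_tZ-\Phi_tZ'\|_1\le(1+Ct+CN^{-\eta})\|Z-Z'\|_1 .
\end{equation}
Passing to the true flow costs at most $CN^\eta b^{3-\alpha}\le CN^{21\eta-\eps_*}$. This proves \eqref{path} for small $\eta$.

\medskip
\noindent{\bf The case $\alpha<1$.} Take choice (a) and $t_0=\tau_0$. Estimate \eqref{sub} still holds. We show that the cut-off is unlikely to act at all.

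Let $y=|X_{12}|/\bb(V_{12})$. If $y\le2$ at some time in $[0,1]$, then either $y(0)\le4$ or
\[
\ln2\le\int_0^1\Big(\frac{|V_{12}|}{|X_{12}|}+\frac{|\dot V_{12}|}{|V_{12}|+w_0}\Big)\1_{2\le y\le4}\,dt .
\]
On $\{y\ge2\}$, the conditional mean of $|\dot V_{12}|$ given $Z_1,Z_2$ is at most $C+Cb^{-\alpha}/N\le C$. By invariance and Lemma \ref{basic}(i), the probability that $y$ reaches $[0,2]$ is at most
\[
C\int\Big(\bb(w)^3+|w|\bb(w)^2+\frac{\bb(w)^3}{|w|+w_0}\Big)e^{-\beta|w|^2/4}dw\le C\Big(b^2+\frac{b^3}{w_0}\Big)\le Cb^2 .
\]
The sum over all pairs is at most $CN^{-2\eta}$. We remove these events from $G_N$. Then $Z(t)=\Phi_tZ$ on $G_N$, and \eqref{path} holds for every $\eps$.

\medskip
\noindent{\bf The case $2\le\alpha<3$.} Take choice (c) and $t_0=1$. For $Z,Z'\in\Omega$ and $s\le\tau$, Gronwall's lemma and \eqref{hlip} give
\[
\|\bar Z(s)-\bar Z'(s)\|_1\le e^{Cs}\|Z-Z'\|_1+Cs\sigma .
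\]
Proposition \ref{trunc}(i) gives $\|\Phi_sZ-\bar Z(s)\|_1\le Cr/\tau$, and likewise for $Z'$. We use these bounds and Proposition \ref{duh} on each interval $[k\tau,(k+1)\tau]$. For $t\le1$ this yields
\[
\|Z(t)-Z'(t)\|_1\le e^{Ct}\|Z-Z'\|_1+C\big(r/\tau^2+\sigma+N^\eta b^{3-\alpha}\big).
\]
The last term is at most $CN^{30\eta}\sigma_*=CN^{30\eta-\eps_*}$. This proves \eqref{path}.

\medskip
\noindent{\bf The bound on $Q$.} For $t\le t_0$ we have $Q(t)-Q(0)=\E\,\mathcal I$, where
\[
\mathcal I=\ln\frac{\delta_N+\|Z(t)-Z'(t)\|_1}{\delta_N+\|Z-Z'\|_1}.
\]
If $Z,Z'\in G_N$, then $\mathcal I\le Ct+CN^{-\eta}$ by \eqref{path}. By \eqref{adm}, the complementary event has probability at most $CN^{-\eta/2}$.

On that event we use $J(Z)=\frac1N\sum_i\int_0^1|F_i(Z(s))|\,ds$, whose mean under $\mu_N$ is bounded. We always have $\|Z(t)-Z'(t)\|_1\le2\|Z-Z'\|_1+J(Z)+J(Z')$, and so
\[
\mathcal I\le C\ln N+\ln(1+J(Z))+\ln(1+J(Z')).
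\]
Since $\ln^4(1+J)\le CJ$, condition \eqref{adm} shows that the right side has $L^2$ norm at most $C\ln N$. The Cauchy--Schwarz inequality gives
\[
Q(t)\le Q(0)+Ct+CN^{-\eta/5},\qquad t\le t_0 .
\]
The bound involving $J$ also covers the finitely many small values of $N$. Finally, the flow preserves $\mu_N$ and the norm in \eqref{adm}. We may therefore restart at $t_0,2t_0,\dots$, and Theorem \ref{th1} follows. \qed

\section{Proof of Theorem \ref{th2}}

We shall move only those particles that are about to have an amplifying encounter. Take choice (c), so that $\lambda\to0$. Since $\hat\phi\ge0$, we have $h_X=0$ and $\bar X_i(t)=X_i+tV_i$. Choose $a\sim b\ln N$ such that, for $\xi=10a$, the number $1/\xi$ is an even integer. Put $\nu=N^2\tau a^2$. For small $\eta$,
\begin{equation}\label{par2}
\begin{gathered}
a=o(r),\qquad r=o(\tau),\qquad r^2/\tau=o(a),\qquad \nu\to\infty,\\
N\tau r^2=N^{-5\eta},\qquad \tau\ell=o(1/\tau_*),\qquad Na^\alpha\le N^{-\eta/2}\tau_* .
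\end{gathered}
\end{equation}

Let $x_{ij}(t,Y)$ and $w_{ij}(t,Y)$ be the relative position and velocity in $\Phi_tY$, for $t\le\tau$. If $Z\in\Omega$ and $|Y-Z|_\infty<r$, Proposition \ref{trunc}(i) gives
\begin{equation}\label{straight}
|x_{ij}(t,Z)-\bar X_{ij}(t)|\le C\lambda r,\qquad |w_{ij}(t,Y)-V_{ij}|\le6r/\tau .
\end{equation}
If $Y,Y'\in\Omega^+$ differ only by displacements $y_k$ of the positions, Proposition \ref{trunc}(ii) with $p=\infty$ gives
\begin{equation}\label{rigid}
|x_{ij}(t,Y')-x_{ij}(t,Y)-(y_i-y_j)|\le C\lambda\max_k|y_k| .
\end{equation}

We add to the definition of $\Omega$ the condition $\max_i\frac1N\sum_k(|X_{ik}|+r)^{1-\alpha}\le C$. It has overwhelming probability by Lemma \ref{basic}(ii) and a grid argument, because $r^{1-\alpha}\le N^{(\alpha-1)/2}$ and $\alpha<3$. Section \ref{s4} is unaffected.

Write $Y^y$ for the configuration $Y$ with particle $i$ displaced by $y$. Suppose that $Z\in\Omega$ and $|X_{ik}|\ge r$ for all $k\ne i$. Then, for some $c_1\in(0,1)$,
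\begin{equation}\label{ratio}
\mu_N(Y^y)\ge c_1\mu_N(Y)\qquad\text{if }|Y-Z|_\infty\le r/8,\quad |y|\le r/2 .
\end{equation}
Indeed, in $Y^y$ the distance from $i$ to $k$ is at least $(|X_{ik}|+r)/8$. As $\phi$ is bounded below, the displacement raises the energy by at most $C$.

\subsection{Bounds on the number of encounters}

Let $n=\lfloor N/2\rfloor$. A pair $(i,j)$ with $i\le n<j$ is \emph{active} in $Z$ if $Z\in\Omega$ and the following three conditions hold.
\begin{itemize}
\item[(A1)] $1\le|V_{ij}|\le2$ and $|V_{ij}\cdot\mathbf e|\le1/2$.
\item[(A2)] For some $t_1\in[\tau/4,3\tau/4]$, the vector $p=x_{ij}(t_1,Z)$ is orthogonal to $V_{ij}$, and $a\le|p|\le2a$.
\item[(A3)] $|\bar X_{ik}|\ge r$ on $[0,\tau]$ for all $k\ne i,j$, and $\frac1N\sum_{k\ne i,j}\int_0^\tau|\bar X_{ik}|^{-\alpha-1}dt\le4/\tau_*$.
\end{itemize}
For an active pair, \eqref{straight} gives $|\bar X_{ij}(t_1)|<r$. Hence $|X_{ij}|\ge\tau/4-r\ge r$, and by (A3) each $i\le n$ belongs to at most one active pair. Let $\mathcal N$ be the number of active pairs, and for $i\le n$ let
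\[
A_i=\Big\{Z\in\Omega:\ \min_{j>n}\ \min_{t\le\tau}|x_{ij}(t,Z)|\le3a\Big\}.
\]

\begin{lemma}\label{count}
One has $\mu_N(A_i)\le CN\tau a^2\ln N$ and $\Pro(\mathcal N\ge c\nu)\ge c$.
\end{lemma}

\begin{proof}
\emph{Upper bounds.} Let $E_{ij}(t)=\{Z\in\Omega:|x_{ij}(t,Z)|\le4a\}$. Freeze all the variables except $X_i$. By \eqref{rigid}, the section of $E_{ij}(t)$ has diameter at most $16a$. Lemma \ref{basic}(i) gives $\mu_N(E_{ij}(t))\le Ca^3$.

For two distinct pairs, choose in each a particle that is not in the other, and let these two positions vary. The same argument gives $\mu_N(E_{ij}(t)\cap E_{kl}(s))\le Ca^6$ for all $s,t\le\tau$.

On $\Omega$, a pair that comes within $3a$ stays within $4a$ for a time at least $a/(3\ln N)$. For an active pair this time is at least $a/3$. Integrating in the time variables, we obtain the bound on $\mu_N(A_i)$, and
\[
\E\mathcal N^2\le C(\nu+\nu^2)\le C\nu^2 .
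\]

\emph{Lower bound.} By the Paley--Zygmund inequality, it is enough to show that a given pair is active with probability at least $c\tau a^2$. We first produce an encounter at the coarser distance $r$. Let $E$ be the set of $Z\in\Omega$ such that
\begin{itemize}
\item[--] (A1) holds, $|V_i|\le1$, and $|\bar X_{ij}(t_0)|\le r/8$ for some $t_0\in[\tau/3,2\tau/3]$;
\item[--] (A3) holds with $2r$ in place of $r$ and $1/\tau_*$ in place of $4/\tau_*$.
\end{itemize}

The position $X_i$ is uniform, by translation invariance. Given all other particles, $X_j$ has density at least $ce^{-\beta g_j}$. Average this conditionally on $X_i$, using Jensen's inequality and Lemma \ref{basic}(i). Since $r^{1-\alpha}\le N$, the joint density of $(X_i,X_j)$ is at least $c$ on $\{|X_{ij}|\ge r\}$. The first condition places $X_{ij}$ in a tube of volume at least $c\tau r^2$ inside this region. It therefore has probability at least $c\tau r^2$.

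Now condition on such $Z_i,Z_j$. By \eqref{f3}, another particle with speed at most $\ln N$ comes within $2r$ of $\bar X_i$ with probability at most $CN\tau r^2\ln N=o(1)$. The sum in (A3), restricted to distances larger than $r$, has mean at most $C\tau\ell=o(1/\tau_*)$. Since $\Omega^c$ is negligible, $\mu_N(E)\ge c\tau r^2$.

We next adjust $X_i$. Fix $Z\in E$. For $|y|\le r/2$, the configuration $Z^y$ lies in $\Omega^+$ and satisfies (A1) and (A3). Put $\Psi(y)=x_{ij}(t_0,Z^y)$. By \eqref{straight} and \eqref{rigid}, $|\Psi(0)|\le r/8+o(r)$ and $\Psi-\mathrm{Id}$ is $C\lambda$-Lipschitz. By the contraction principle, the image of $\Psi$ contains $B(0,r/4)$. In particular it contains
\[
\big\{p+sV_{ij}:\ p\perp V_{ij},\ \tfrac54a\le|p|\le\tfrac74a,\ |s|\le r/16\big\}.
\]
As $\Psi$ is $2$-Lipschitz, the preimage of this set has volume at least $ca^2r$.

For $y$ in this preimage, \eqref{straight} shows that $x_{ij}(t,Z^y)\cdot V_{ij}$ vanishes at a time $t_1$ with $|t_1-t_0|\le r$. Between $t_0$ and $t_1$, the component orthogonal to $V_{ij}$ changes by $O(r^2/\tau)=o(a)$. So $Z^y$ satisfies (A2).

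Let $\mathcal A$ be the set defined by (A1)--(A3). By \eqref{ratio},
\[
|B(0,r/2)|\,\mu_N(\mathcal A)=\int_{|y|\le r/2}\int\1_{\mathcal A}(Z^y)\,\mu_N(Z^y)\,dZ\,dy\ge c\,\mu_N(E)\,a^2r .
\]
Hence $\mu_N(\mathcal A)\ge c\tau a^2$. The same holds for $\mathcal A\cap\Omega$.
\end{proof}

\subsection{The effect of one encounter}

\begin{lemma}\label{kick}
Let $(i,j)$ be active in $Z$. Let $Z'$ have the same velocities as $Z$, with $|X_k'-X_k|\le\xi$ for all $k$, $X_i'=X_i\pm\xi\mathbf e$ and $X_j'=X_j$. Then the velocities of particle $i$ in $\Phi_\tau Z$ and $\Phi_\tau Z'$ differ by at least $ca^{1-\alpha}/N$.
\end{lemma}

\begin{proof}
We have $Z'\in\Omega^+$, and $|\Phi_tZ-\Phi_tZ'|_\infty\le Ca$ by Proposition \ref{trunc}(ii). For $k\ne i,j$, the distance from $i$ to $k$ is at least $|\bar X_{ik}|/2$ in both evolutions, by \eqref{straight} and (A3). By \eqref{Klip}, (A3) and \eqref{par2}, these particles contribute at most $Ca/\tau_*=o(a^{1-\alpha}/N)$ to the difference.

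It remains to consider particle $j$. Write $V=V_{ij}$. By \eqref{straight} and \eqref{rigid}, uniformly in $t$,
\begin{align*}
x_{ij}(t,Z)&=p+(t-t_1)V+o(a+|t-t_1|),\\
x_{ij}(t,Z')&=p\pm\xi\mathbf e+(t-t_1)V+o(a+|t-t_1|).
\end{align*}
By (A1) and (A2), the projection $p'$ of $p\pm\xi\mathbf e$ on $V^\perp$ satisfies $6a\le|p'|\le12a$. Both distances are thus comparable to $a+|t-t_1|$. The cut-off does not act, since $\bb(w_{ij})\le3b=o(a)$.

Near the origin $K=K_0+O(1)$, where $K_0(x)=(\alpha-1)x|x|^{-\alpha-1}$. Using $\alpha>1$ and $a=o(\tau)$, we find
\[
\int_0^\tau K(x_{ij}(t,Z))\,dt=\int_\R K_0(p+sV)\,ds+o(a^{1-\alpha})=\frac{c_\alpha\,p}{|V|\,|p|^{\alpha}}+o(a^{1-\alpha}),
\]
with $c_\alpha>0$. The same formula holds for $Z'$ with $p'$ in place of $p$. As $|p|\le2a$ and $|p'|\ge6a$, the two integrals differ by at least $ca^{1-\alpha}$.
\end{proof}

\subsection{Conclusion of the proof}

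Apply Proposition \ref{sweep} with the sets $A_1,\dots,A_n$. Every $Z^i$ has law $\mu_N$, so with overwhelming probability they all lie in $\Omega$. Suppose this is so, and let $(i,j)$ be active in $Z$.

Neither $i$ nor $j$ has moved before step $i$. Thus \eqref{rigid} gives $|x_{ij}(t_1,Z^{i-1})|\le3a$, that is, $Z^{i-1}\in A_i$. By \eqref{ratio}, particle $i$ moves whenever $U_i\le c_1$. Particle $j$ never moves.

The $U_i$ are independent of $Z$, and $\nu\to\infty$. By Lemma \ref{count} and the law of large numbers, with probability at least $c$ there are at least $c\nu$ distinct particles to which Lemma \ref{kick} applies. In that case
\[
\|\Phi_\tau Z-\Phi_\tau Z^n\|_1\ge c\,\nu\,a^{1-\alpha}/N^2=c\,\omega,\qquad \omega=\tau a^{3-\alpha}.
\]
We have $\tau b^{3-\alpha}=o(\omega)$. By Proposition \ref{duh} and \eqref{ER}, replacing $\Phi_\tau$ by the true flow changes this distance by $o(\omega)$ in probability.

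The initial distance is much smaller. By Proposition \ref{sweep}, Lemma \ref{count} and \eqref{par2},
\[
\E\|Z-Z^n\|_1\le CN\tau a^3\ln N=C\,\omega\,Na^\alpha\ln N\le C\,\omega N^{-\eta/2}\ln N .
\]
There is therefore an event $G$ of probability at least $c$ on which
\[
\|Z-Z^n\|_1\le N^{-\eta/4}\omega,\qquad \|Z(\tau)-Z^n(\tau)\|_1\ge c\,\omega .
\]
Moreover $\omega\ge N^{-15\eta-\eps^\sharp}\ge N^\eta\delta_N$ when $\eta$ is small.

Set $Z'=Z^n$ on $G$ and $Z'=Z$ elsewhere. Then $\tilde\mu_N\le2\mu_N$, and the complement of $G$ contributes nothing to $Q$. With $t_N=\tau$ we conclude that
\[
Q(t_N)-Q(0)\ge\Pro(G)\Big(\frac\eta4\ln N-C\Big)\ge c\ln N .
\]
This proves Theorem \ref{th2}. \qed

\end{document}
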